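# A SHORT PROOF OF OPTIMAL ADAPTATION FOR LINEAR FUNCTIONALS

Claude

*Autonomous unpublished manuscript*

Cai and Low showed that the cost of adapting to two convex parameter spaces, when a linear functional is estimated in white noise, is determined by a between-class modulus of continuity. A short, self-contained proof of this theorem is given. The estimator is the minimum of the row maxima of an array of affine estimators, and its analysis needs one separating hyperplane and one Gaussian integral. The same risk bound yields the results of Cai and Low for finitely many and for infinitely many parameter spaces, with explicit constants and under weaker assumptions.

## 1. Introduction

Suppose that a linear functional $Tf$ is to be estimated from the white noise data

$$dY(t)=f(t)\,dt+\sigma\,dW(t),\qquad -\tfrac12\le t\le\tfrac12,\qquad \sigma=n^{-1/2}.$$

An estimator $S$ will be judged on a parameter space $\mathcal F$ by its maximum root mean squared error

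$$R(S,\mathcal F)=\sup_{f\in\mathcal F}\{E_f(S-Tf)^2\}^{1/2}.$$

The relevant geometry is recorded by the ordered and between-class moduli

$$\omega(\varepsilon,\mathcal F,\mathcal H)=\sup\{Tg-Tf:\ \|g-f\|_2\le\varepsilon,\ f\in\mathcal F,\ g\in\mathcal H\},$$

$$\omega_+(\varepsilon,\mathcal F,\mathcal H)=\max\{\omega(\varepsilon,\mathcal F,\mathcal H),\ \omega(\varepsilon,\mathcal H,\mathcal F)\}.$$

Write $\omega(\varepsilon,\mathcal F)$ for $\omega(\varepsilon,\mathcal F,\mathcal F)$.

For a single convex space, Donoho and Liu [8] and Donoho [6] proved that the smallest possible value of $R(S,\mathcal F)$ is of order $\omega(\sigma,\mathcal F)$. Lepski [11] found that this order cannot always be reached on two spaces at once. The exact order of the loss, for any two intersecting convex spaces, was determined by Cai and Low [5, Theorems 1 and 3], who then extended the result to larger collections [5, Theorems 4–6].

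The difficult half of their theorem is the upper bound. Its proof selects an estimator by a test and analyzes both error probabilities of that test. It draws on affine minimax theory and on two substantial results of [3]: a bias–variance tradeoff obtained through extremal functions and weak limits, and a fourth moment bound for minimax estimation over a nonconvex union. New tests and new probability bounds are then developed for finite collections, and again for infinite ones.

The proof given here uses none of these results and involves no test. We take

$$\hat T=\min_i\max_j\hat T_{ij},$$

where the affine estimator $\hat T_{ij}$ is protected against overestimation on $\mathcal F_i$ and against underestimation on $\mathcal F_j$. When $f\in\mathcal F_l$, row $l$ of the array bounds the error from above and column $l$ bounds it from below.

The closest earlier construction is that of Juditsky and Nemirovski [10, Section 3], from whom we take the min–max device. They average the min–max and the max–min of such an array to obtain nearly minimax estimators over a union of convex sets at a fixed confidence level. Row maxima and column minima also form the endpoints of the confidence intervals in [4, Section 2.2]. What is added here is a calibration that produces adaptation in mean squared error. Each pair of spaces has its own confidence level, and the entire bias allowance of the pair is charged to the space with the larger index. The other space pays only for a Gaussian overshoot, as in the analysis of soft thresholding [7].

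Section 2 proves the theorem for two spaces. The upper bound is contained entirely in Sections 2.2 and 2.3. Section 3 gives two illustrations, one of which is a short proof of the risk bounds for the original two-space estimator of [5]. Sections 4 and 5 treat finite and infinite collections with the min–max estimator.

## 2. Two parameter spaces

Given spaces $\mathcal F_1,\dots,\mathcal F_k$, put $\omega_{ij}(\varepsilon)=\omega_+(\varepsilon,\mathcal F_i,\mathcal F_j)$. We assume that

$$0\le\omega(\varepsilon,\mathcal F_i,\mathcal F_j)<\infty\qquad\text{for all }i,j\text{ and all }\varepsilon>0. \tag{1}$$

Nonnegativity is automatic when the spaces intersect in pairs. Finiteness is implicit in [5], as is the positivity of the denominators in (2) and (10) below, which we also assume. The spaces need not be closed, and $T$ need not be continuous.

For two spaces the benchmark is the number $A\ge 0$ defined by

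$$\gamma=\max\Big\{e,\frac{\omega_{12}(\sigma)}{\omega_{11}(\sigma)}\Big\},\qquad A^2=\omega_{12}^2\big(\sigma\sqrt{\ln\gamma}\big)+\omega_{22}^2(\sigma). \tag{2}$$

### 2.1. *The lower bound*

The lower bound is included for completeness. As in [5], it rests on the constrained risk argument of Brown and Low [2].

**THEOREM 1.** *If $\omega_{11}(\sigma)\le\omega_{22}(\sigma)$ and $R(S,\mathcal F_1)\le c\,\omega_{11}(\sigma)$, then $R(S,\mathcal F_2)\ge A/(8+9c^2)$.*

PROOF. We have $|Tg-Tf|\le E_g|S-Tg|+E_g|S-Tf|$ and $E_f(dP_g/dP_f)^2=\exp(\|g-f\|_2^2/\sigma^2)$. By the Cauchy–Schwarz inequality, for any $\mathcal F$, $\mathcal H$ and $\lambda>0$,

$$\omega_+(\lambda\sigma,\mathcal F,\mathcal H)\le R(S,\mathcal H)+e^{\lambda^2/2}R(S,\mathcal F). \tag{3}$$

Let $R=R(S,\mathcal F_2)$. Taking $\mathcal F=\mathcal H=\mathcal F_2$ and $\lambda=1$ gives $\omega_{11}(\sigma)\le\omega_{22}(\sigma)\le3R$. Next take $\mathcal F=\mathcal F_1$, $\mathcal H=\mathcal F_2$ and $\lambda^2=\ln\gamma$. Since $\gamma\,\omega_{11}(\sigma)\le eA$,

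$$A\le4R+c\sqrt\gamma\,\omega_{11}(\sigma)\le4R+3c\sqrt{AR}\le4R+\tfrac12A+\tfrac92c^2R.\qquad\square$$

In [5, Theorem 1] the constant $c$ is also inserted in the denominator of $\gamma$. For convex spaces this changes $A$ by a factor depending only on $c$, by (4) below.

### 2.2. *Construction of the estimator*

The entries of the array come from the following version of the bias–variance tradeoff of [3]; compare the one-sided confidence bounds of [1]. Its proof is the separation argument known in optimal recovery as Smolyak's lemma. Related uses of duality appear in [9, 12].

**LEMMA 1.** *Let $\mathcal F$ and $\mathcal H$ be convex. Suppose that $\omega(\cdot)=\omega(\cdot,\mathcal F,\mathcal H)$ is nonnegative on $(0,\infty)$ and finite at $\varepsilon>0$. Then*

$$\omega(D\varepsilon)\le D\,\omega(\varepsilon)\qquad\text{for }D\ge1. \tag{4}$$

*Moreover, there is an estimator $L=c+\int w\,dY$ with $\varepsilon\|w\|_2\le\omega(\varepsilon)$ whose bias is at most $-\varepsilon\|w\|_2$ on $\mathcal F$ and at least $\varepsilon\|w\|_2-2\omega(\varepsilon)$ on $\mathcal H$.*

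PROOF. The convex subsets

$$U=\{(g-f,\,Tg-Tf):f\in\mathcal F,\ g\in\mathcal H\},\qquad V=\{(h,t):\|h\|_2<\varepsilon,\ t>\omega(\varepsilon)\}$$

of $L_2\times\mathbb R$ are disjoint, and $V$ is open. The separation theorem [13, Theorem 3.4(a)] gives $w\in L_2$ and $a,b\in\mathbb R$ such that $at-\langle w,h\rangle$ is at most $b$ on $U$ and exceeds $b$ on $V$.

Because $\omega(\varepsilon/2)\ge0$, some $(h,t)\in U$ has $\|h\|_2<\varepsilon$. Increasing $t$ moves this point into $V$, so $a>0$, and we may take $a=1$. The infimum of $t-\langle w,h\rangle$ over $V$ is $\omega(\varepsilon)-\varepsilon\|w\|_2$. Hence

$$Tg-Tf-\langle w,g-f\rangle\le\omega(\varepsilon)-\varepsilon\|w\|_2\qquad(f\in\mathcal F,\ g\in\mathcal H). \tag{5}$$

In particular, $0\le\omega(\delta)\le\omega(\varepsilon)+(\delta-\varepsilon)\|w\|_2$ for every $\delta>0$. Letting $\delta\downarrow0$ gives $\varepsilon\|w\|_2\le\omega(\varepsilon)$, and then $\delta=D\varepsilon$ gives (4).

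The bias of $L$ is $\beta(f)=c+\langle w,f\rangle-Tf$, and the left side of (5) equals $\beta(f)-\beta(g)$. Thus $\beta$ is bounded above on $\mathcal F$, and we can choose $c$ so that $\sup_{\mathcal F}\beta=-\varepsilon\|w\|_2$. Then (5) gives $\beta(g)\ge-\omega(\varepsilon)\ge\varepsilon\|w\|_2-2\omega(\varepsilon)$ on $\mathcal H$. $\square$

Note that (4) carries over to $\omega_+$. We define the estimator for $k$ convex spaces, since this is no harder than for two. Fix numbers $\lambda_{ij}=\lambda_{ji}\ge1$. Let $L_{ij}$ be given by Lemma 1 with $\mathcal F=\mathcal F_i$, $\mathcal H=\mathcal F_j$ and $\varepsilon=\lambda_{ij}\sigma$. With $d_{ij}=2\omega(\lambda_{ij}\sigma,\mathcal F_i,\mathcal F_j)$, set

$$\hat T_{ij}=L_{ij}+d_{ij}1(i>j),\qquad \hat T=\min_{1\le i\le k}\ \max_{1\le j\le k}\hat T_{ij}. \tag{6}$$

Each $\hat T_{ij}$ is normal, with standard deviation $s_{ij}=\sigma\|w\|_2$ for the corresponding $w$. Lemma 1 shows that $s_{ij}\le\omega_{ij}(\lambda_{ij}\sigma)/\lambda_{ij}\le\omega_{ij}(\sigma)$ and that

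$$\begin{aligned}
E_f\hat T_{ij}-Tf&\le d_{ij}1(i>j)-\lambda_{ij}s_{ij}&&\text{for }f\in\mathcal F_i,\\
Tf-E_f\hat T_{ij}&\le d_{ij}1(i\le j)-\lambda_{ij}s_{ij}&&\text{for }f\in\mathcal F_j.
\end{aligned} \tag{7}$$

### 2.3. *Risk of the estimator*

The main result is that $\hat T$ is optimally adaptive in the sense of [5, Theorem 3 and Definition 1].

**THEOREM 2.** *Let $\mathcal F_1$ and $\mathcal F_2$ be convex and satisfy (1). With $\lambda_{11}=\lambda_{22}=1$ and $\lambda_{12}=2\sqrt{\ln\gamma}$, the estimator (6) satisfies, for every $n$,*

$$R(\hat T,\mathcal F_1)\le4\,\omega_{11}(\sigma),\qquad R(\hat T,\mathcal F_2)\le5A.$$

This theorem and those of Sections 4 and 5 all follow from one inequality.

**LEMMA 2.** *For $1\le l\le k$, the estimator (6) satisfies*

$$R(\hat T,\mathcal F_l)\le2\max_{j\le l}\omega_{jl}(\lambda_{jl}\sigma)+\Big\{\sum_{j=1}^ke^{-\lambda_{jl}^2/2}\,\omega_{jl}^2(\sigma)\Big\}^{1/2}. \tag{8}$$

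PROOF. Let $f\in\mathcal F_l$, and let $M$ be the first term on the right of (8). By (7) there are standard normal variables $Z_j$ and $Z_j'$, possibly dependent, such that

$$\hat T_{lj}-Tf\le M+s_{lj}(Z_j-\lambda_{jl}),\qquad Tf-\hat T_{jl}\le M+s_{jl}(Z_j'-\lambda_{jl}).$$

Since $\min_j\hat T_{jl}\le\hat T\le\max_j\hat T_{lj}$, it follows that

$$|\hat T-Tf|\le M+\Big\{\sum_{j=1}^k\omega_{jl}^2(\sigma)\big[(Z_j-\lambda_{jl})_+^2+(Z_j'-\lambda_{jl})_+^2\big]\Big\}^{1/2}. \tag{9}$$

If $\phi$ is the standard normal density and $\lambda\ge0$, then

$$E(Z_j-\lambda)_+^2=\int_0^\infty x^2\phi(x+\lambda)\,dx\le e^{-\lambda^2/2}\int_0^\infty x^2\phi(x)\,dx=\tfrac12e^{-\lambda^2/2}.$$

Taking $L_2(P_f)$ norms in (9) gives (8). $\square$

PROOF OF THEOREM 2. Here $e^{-\lambda_{12}^2/2}=\gamma^{-2}$ and $\omega_{12}(\sigma)\le\gamma\,\omega_{11}(\sigma)$. For $l=1$ the right side of (8) is therefore at most $(2+\sqrt2)\,\omega_{11}(\sigma)$. For $l=2$ the first term is at most $4A$ by (4), and the second is at most $\{\omega_{12}^2(\sigma)+\omega_{22}^2(\sigma)\}^{1/2}\le A$. $\square$

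## 3. Illustrations

Neither of the following examples is used elsewhere in the paper.

**EXAMPLE 1.** Let $\|u\|_2=1$, $\mathcal F_1=\{0\}$, $\mathcal F_2=\{\theta u:\theta\in\mathbb R\}$ and $T(\theta u)=\theta$. Put $X=\int u\,dY$, $\lambda_{22}=1$ and $\lambda_{12}=\lambda\ge1$. The construction of Section 2.2 allows the array

$$(\hat T_{ij})=\begin{pmatrix}0&X-\lambda\sigma\\X+\lambda\sigma&X-\sigma\end{pmatrix},$$

for which $\hat T=\operatorname{sgn}(X)(|X|-\lambda\sigma)_+$. Thus (6) extends soft thresholding to general convex spaces.

**EXAMPLE 2.** Theorem 3 of [5] is worded for one particular estimator. Trapping that estimator between one-sided bounds gives a short proof of its risk bounds as well. Write $\omega_1=\omega_{11}(\sigma)\le\omega_{22}(\sigma)$ and $\bar\omega=\max_{i,j}\omega_{ij}(\sigma)\le A$. For $i\ne j$ let

$$\gamma_{ij}=\max\{e,\ \omega(\sigma,\mathcal F_i,\mathcal F_j)/\omega_1\},\qquad a_{ij}=\omega\big(\sigma\sqrt{\ln\gamma_{ij}},\mathcal F_i,\mathcal F_j\big),\qquad b_{ij}=\omega_1+a_{ij}.$$

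The estimator is assembled from the following pieces:

- an affine $S_1$ with $R(S_1,\mathcal F_1)\le\omega_1$;
- affine $S_{ij}$ with variance at most $a_{ij}^2/\ln\gamma_{ij}$, and with bias at most $a_{ij}$ on $\mathcal F_i$ and at least $-a_{ij}$ on $\mathcal F_j$;
- any $S_*$ with $E_f(S_*-Tf)^4\le C\bar\omega^4$ on $\mathcal F_1\cup\mathcal F_2$. By (9), the estimator (6) with all $\lambda_{ij}=1$ qualifies.

It equals $S_1$ on the event

$$B=\{S_{12}-5b_{12}-4\bar\omega\le S_1\le S_{21}+5b_{21}+4\bar\omega\}$$

and $S_*$ otherwise.

Let $f\in\mathcal F_2$. On $B$,

$$|S_1-Tf|\le(Tf-S_{12})_++(S_{21}-Tf)_++5(b_{12}+b_{21})+4\bar\omega.$$

Each term on the right has $L_2(P_f)$ norm $O(A)$, as does $S_*-Tf$. This proves the bound on $\mathcal F_2$.

Let $f\in\mathcal F_1$. If $B$ fails, then either $|S_1-ES_1|>2\bar\omega$ or $|S_{ij}-ES_{ij}|>4b_{ij}+2\bar\omega$ for some $i\ne j$. The variance of $S_{ij}$ is at most $b_{ij}^2/\ln\gamma_{ij}$ and, by (4), at most $\gamma_{ij}^2\omega_1^2$. The normal tail bound and $2e^{-2x}\le x^{-2}$ give

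$$P_f(B^c)\le2e^{-2\bar\omega^2/\omega_1^2}+\sum_{i\ne j}2\gamma_{ij}^{-8}e^{-2\bar\omega^2/(\gamma_{ij}\omega_1)^2}\le3\omega_1^4/\bar\omega^4.$$

By the Cauchy–Schwarz inequality, the mean squared error on $\mathcal F_1$ is at most $(1+\sqrt{3C})\,\omega_1^2$.

## 4. Finitely many parameter spaces

The benchmarks of [5, (45)–(48)] for $\mathcal F_1,\dots,\mathcal F_k$ are defined recursively. Start from $A_1=\omega_{11}(\sigma)$, and for $l\ge2$ and $j<l$ put

$$\gamma_{jl}^2=\gamma_{lj}^2=\max\Big\{e,\frac{\omega_{jl}^2(\sigma)}{A_j^2}\Big\},\qquad A_l^2=\max_{j<l}\omega_{jl}^2\big(\sigma\sqrt{\ln\gamma_{jl}}\big)+\omega_{ll}^2(\sigma). \tag{10}$$

The number $\gamma_{jl}$ is written $\gamma_{j,l,+}$ in [5]. Set also $\gamma_{ll}=e$.

**THEOREM 3.** *Let $\mathcal F_1,\dots,\mathcal F_k$ be convex and satisfy (1). With $\lambda_{jl}^2=4\ln(ek)\ln\gamma_{jl}$, the estimator (6) satisfies*

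$$R(\hat T,\mathcal F_l)\le5\sqrt{\ln(ek)}\,A_l,\qquad1\le l\le k.$$

PROOF. Since $\ln\gamma_{jl}\ge\frac12$, we have $\lambda_{jl}\ge1$ and $e^{-\lambda_{jl}^2/2}\le k^{-1}\gamma_{jl}^{-2}$. By (4), the first term of (8) is at most $4\sqrt{\ln(ek)}\,A_l$. The second is at most $A_l$ provided that $\omega_{jl}^2(\sigma)\le\gamma_{jl}^2A_l^2$ for every $j$. For $j>l$ this follows from the definition of $\gamma_{jl}$. For $j\le l$, (4) gives

$$\omega_{jl}^2(\sigma)\le2\,\omega_{jl}^2\big(\sigma\sqrt{\ln\gamma_{jl}}\big)\le2A_l^2\le\gamma_{jl}^2A_l^2.\qquad\square$$

**REMARK.** Nested spaces intersect, so Theorem 3 gives the risk bounds of [5, Theorem 4]. It also gives those of [5, Theorem 5] for nonnested spaces. Condition 1 of that theorem includes $\omega(\varepsilon,\mathcal F_1)\le C\omega(\varepsilon,\mathcal F_i,\mathcal F_j)$, which implies the nonnegativity in (1). No other use is made of condition 1, and condition 2, on convex hulls, is not needed.

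## 5. Infinitely many parameter spaces

Let $\mathcal C$ be any family of nonempty convex spaces that is totally ordered by inclusion. Lemma 2 determines, up to an absolute constant, which risk bounds can hold simultaneously on $\mathcal C$. As in [5, Section 5], the problem is reduced to a dyadic grid.

**THEOREM 4.** *Let $r:\mathcal C\to(0,\infty)$ be nondecreasing and bounded away from $0$ and $\infty$. Put*

$$K=\sup_{\mathcal F\subseteq\mathcal H}\frac1{r(\mathcal H)}\,\omega_+\bigg(\sigma\sqrt{\ln\frac{e\,r(\mathcal H)}{r(\mathcal F)}},\ \mathcal F,\mathcal H\bigg),$$

*where $\mathcal F$ and $\mathcal H$ range over $\mathcal C$. Then*

$$\frac K3\le\inf_S\ \sup_{\mathcal F\in\mathcal C}\frac{R(S,\mathcal F)}{r(\mathcal F)}\le12K.$$

PROOF. The lower bound follows from (3) with $\lambda^2=\ln(e\,r(\mathcal H)/r(\mathcal F))$, since $1+\sqrt e<3$.

For the upper bound suppose that $K<\infty$. Let $\rho_j=2^j\inf r$, choose $k$ with $\rho_k>\sup r$, and set

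$$\mathcal F_j=\bigcup\{\mathcal F\in\mathcal C:r(\mathcal F)<\rho_j\},\qquad1\le j\le k.$$

These sets are nonempty, convex and nested. We claim that

$$\omega_{ij}\Big(\sigma\sqrt{\ln(e2^{j-i})}\Big)\le K\rho_j\qquad(i\le j). \tag{11}$$

Indeed, any $f\in\mathcal F_i$ and $g\in\mathcal F_j$ lie in members $\mathcal F$ and $\mathcal H$ of $\mathcal C$ with $r(\mathcal F)<\rho_i$ and $r(\mathcal H)<\rho_j$. Replacing $\mathcal H$ by the larger of the two, we may assume that $\mathcal F\subseteq\mathcal H$. With $D=\rho_j/r(\mathcal H)>1$,

$$\ln(e2^{j-i})\le\ln D+\ln\frac{e\,r(\mathcal H)}{r(\mathcal F)}\le D^2\ln\frac{e\,r(\mathcal H)}{r(\mathcal F)}.$$

If $\|g-f\|_2^2\le\sigma^2\ln(e2^{j-i})$, then (4) yields $|Tg-Tf|\le DKr(\mathcal H)=K\rho_j$. This proves (11), and (1) then follows from (4).

Now use (6) with $\lambda_{jl}^2=6\ln(e2^{|j-l|})$. By (11), $\omega_{jl}(\sigma)\le2^{|j-l|}K\rho_l$. Hence (8), (4) and (11) give

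$$R(\hat T,\mathcal F_l)\le2\sqrt6\,K\rho_l+K\rho_l\Big\{e^{-3}\sum_j8^{-|j-l|}4^{|j-l|}\Big\}^{1/2}\le6K\rho_l.$$

Given $\mathcal F\in\mathcal C$, take the least $l\ge1$ with $r(\mathcal F)<\rho_l$. Then $\mathcal F\subseteq\mathcal F_l$ and $\rho_l\le2r(\mathcal F)$, so $R(\hat T,\mathcal F)\le12Kr(\mathcal F)$. $\square$

**COROLLARY 1.** *Suppose that $\mathcal C$ has a smallest member $\mathcal F_{\min}$ and a largest member $\mathcal F_{\max}$, with $\omega(1,\mathcal F_{\min})>0$ and $Q=\omega(1,\mathcal F_{\max})/\omega(1,\mathcal F_{\min})<\infty$. Let $C=12\sqrt{2+\ln Q}$. For each $n\ge3$ there is an estimator $\hat T$ such that*

$$R(\hat T,\mathcal F_{\min})\le C\,\omega\Big(\frac1{\sqrt n},\mathcal F_{\min}\Big),\qquad R(\hat T,\mathcal F)\le C\,\omega\Big(\sqrt{\frac{\ln n}n},\mathcal F\Big)\quad\text{for all }\mathcal F\in\mathcal C.$$

PROOF. Let $r(\mathcal F_{\min})=\omega(\sigma,\mathcal F_{\min})$, and let $r(\mathcal F)=\omega(\sigma\sqrt{\ln n},\mathcal F)$ for every other member. This function is nondecreasing. By (4), its values lie between $\sigma\omega(1,\mathcal F_{\min})$ and $\omega(1,\mathcal F_{\max})$. Therefore

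$$\ln\frac{e\,r(\mathcal H)}{r(\mathcal F)}\le\ln(eQ\sqrt n)\le(2+\ln Q)\ln n.$$

For $\mathcal F\subseteq\mathcal H$ we have $\omega_+(\varepsilon,\mathcal F,\mathcal H)\le\omega(\varepsilon,\mathcal H)$. By (4), each term in the definition of $K$ with $\mathcal H\ne\mathcal F_{\min}$ is thus at most $\sqrt{2+\ln Q}$. The remaining term equals $1$. The estimator constructed in the proof of Theorem 4 has the stated risks. $\square$

**REMARK.** These are the risk bounds of [5, Theorem 6]. The hypotheses of Corollary 1 follow from conditions C1 and C2 there, together with (4). Conditions C3 and C4, and the power-law form of the moduli, are not needed to attain the bounds.

## REFERENCES

[1] Armstrong, T. B. and Kolesár, M. (2018). Optimal inference in a class of regression models. *Econometrica* **86** 655–683.

[2] Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

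[3] Cai, T. T. and Low, M. G. (2004). Minimax estimation of linear functionals over nonconvex parameter spaces. *Ann. Statist.* **32** 552–576.

[4] Cai, T. T. and Low, M. G. (2004). An adaptation theory for nonparametric confidence intervals. *Ann. Statist.* **32** 1805–1840.

[5] Cai, T. T. and Low, M. G. (2005). On adaptive estimation of linear functionals. *Ann. Statist.* **33** 2311–2343. arXiv:math/0602299.

[6] Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* **22** 238–270.

[7] Donoho, D. L. and Johnstone, I. M. (1994). Ideal spatial adaptation by wavelet shrinkage. *Biometrika* **81** 425–455.

[8] Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, III. *Ann. Statist.* **19** 668–701.

[9] Juditsky, A. and Nemirovski, A. (2009). Nonparametric estimation by convex programming. *Ann. Statist.* **37** 2278–2300.

[10] Juditsky, A. and Nemirovski, A. (2018). Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. arXiv:1804.00355.

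[11] Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

[12] Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

[13] Rudin, W. (1991). *Functional Analysis*, 2nd ed. McGraw-Hill, New York.
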